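\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\rm(\roman*)}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\act}{\triangleright}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Classification of axial algebras of Jordan type $\frac12$]{The classification of finitely generated axial algebras of Jordan type $\tfrac12$ in characteristic zero}
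\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the finitely generated primitive axial algebras of Jordan type $\frac12$ over an algebraically closed field of characteristic zero, radical included. A connected one is Jordan, or is a quotient of a Matsuo algebra, a wreath algebra, a root algebra, an amalgam of one of the last two with a Jordan algebra, or a member of one sporadic family attached to the Burkhardt group.
\end{abstract}
\maketitle

\section{Introduction}

Hall, Rehren and Shpectorov \cite{HRS} defined primitive axial algebras of Jordan type $\eta$ by turning the Peirce decomposition of a Jordan algebra into an axiom. For $\eta\neq\frac12$, every such algebra is a quotient of the Matsuo algebra of a $3$-transposition group \cite{HRS,HSS2}. The classification for $\eta=\frac12$ is the central open problem about these algebras, see \cite[Section 4]{GS26}. The expected answer was that a connected algebra is Jordan or a quotient of a Matsuo algebra \cite{GSt}, \cite[Conjecture 4.3]{MS}.

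Algebras generated by three axes are Jordan \cite{GSt}, and those generated by four have dimension at most $81$ \cite{DRS}. Gorshkov, Shpectorov and Staroletov \cite{GSS} introduced solid lines and showed that two axes $a,b$ generate one whenever $(a,b)\ne\frac14$. Desmet \cite{Des} proved that the line is solid precisely when $[L_a,L_b]$ is a derivation, and that an algebra with only solid lines is Jordan. Among Matsuo algebras, those with Jordan quotients \cite{GMS} and those with derivations \cite{Des2} are known.

We give the classification in characteristic zero. Besides Jordan and Matsuo algebras it involves three constructions, described in Section~\ref{sec:examples}. \emph{Wreath algebras} are coordinatized by a group or Moufang loop carrying a function that satisfies a cubic equation. \emph{Root algebras} and \emph{Burkhardt algebras} come from unipotent extensions of six exceptional reflection groups. An \emph{amalgam} glues two algebras along a common semisimple quotient. Throughout, $\F$ is algebraically closed of characteristic zero.

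\begin{theorem}\label{thm:main}
Let $A$ be a finitely generated connected primitive axial algebra of Jordan type $\frac12$ over $\F$. Then $A$ is a Jordan algebra or a quotient of one of the following:
\begin{enumerate}
\item a Matsuo algebra;
\item a wreath algebra $W_n(K,\varphi)$ with $n=3$ or $n\geq5$;
\item a root algebra of type $E_6$, $E_7$, $E_8$, $K_5$, $K_6$ or $U$;
\item an amalgam of a Jordan algebra and an algebra from {\rm(ii)} or {\rm(iii)};
\item a Burkhardt algebra.
\end{enumerate}
Conversely, all of these are primitive axial algebras of Jordan type $\frac12$.
\end{theorem}

Here ``connected'' refers to the Frobenius form. The next result needs no connectivity of any kind.

\begin{theorem}\label{thm:general}
Every finitely generated primitive axial algebra of Jordan type $\frac12$ over $\F$ is a quotient of a subalgebra of a finite direct sum of Jordan, Matsuo, wreath, root and Burkhardt algebras.
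\end{theorem}

For four generators the list is much shorter.

\begin{theorem}\label{thm:four}
A primitive axial algebra of Jordan type $\frac12$ over $\F$ generated by four axes is a Jordan algebra or a quotient of $W_3(K,\varphi)$ for a $2$-generated group $K$.
\end{theorem}

These theorems describe $A$ itself, with no ideal factored out. As in Jacobson's coordinatization theorem, Jordan algebras and the coordinates $(K,\varphi)$ are taken as given, and we do not decide when two algebras on the list are isomorphic. Example~\ref{ex:eighteen} shows that the list cannot be cut down to the conjectured one.

We outline the proof. Using solid lines, we map the axes of a non-Jordan algebra onto a class of $3$-transpositions. Products of axes lying over distinct commuting transpositions span an ideal $N$, the \emph{flat ideal}. If $N=0$, a coordinatization argument gives cases (i)--(iii). In general, a computation with representations of $S_5$ shows that the linearized Jordan identity holds as soon as one argument lies in $N$. This is done in Section~\ref{sec:flat}.

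At that point $A/N$ is known, and the main problem is to determine the extension, which need not split. We solve it in Section~\ref{sec:main} by \emph{untwisting}. The obstruction to splitting is read as a hermitian form, and we build a Jordan algebra in which this form is cancelled. This yields case (iv). The method fails for exactly one group, the Burkhardt group $W(K_5)$, because the symmetric square of its reflection representation is self-dual. That coincidence produces the family (v), which is invisible in $A/N$. Theorems~\ref{thm:general} and~\ref{thm:four} are deduced in Sections~\ref{sec:general} and~\ref{sec:four}.

The main external inputs are the theorems on solid lines \cite{GSS,Des}, the results of Fischer and Cuypers--Hall on $3$-transposition groups \cite{Fis,CH}, the list of \cite{GMS}, and Jacobson's coordinatization theorem \cite{Jac}. The passage from involutions to loops and wreath products is classical \cite{Doro,Hall06,Hall19}. Lemma~\ref{lem:recwreath} is close in spirit to the presentations in \cite{RTV}.

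\section{Preliminaries}\label{sec:prelim}

Let $A$ be a commutative algebra and $L_x$ multiplication by $x$. An \emph{axis} is a nonzero idempotent $a$ such that $A=\F a\oplus A_0(a)\oplus A_{1/2}(a)$, where $A_\lambda(a)$ is the $\lambda$-eigenspace of $L_a$, and
\[A_0A_0\subseteq A_0,\qquad A_0A_{1/2}\subseteq A_{1/2},\qquad A_{1/2}A_{1/2}\subseteq \F a+A_0.\]
We say that $A$ is \emph{of Jordan type} if it is generated by axes, and we assume this from now on. The Miyamoto involution $\tau_a$ negates $A_{1/2}(a)$ and fixes $\F a+A_0(a)$. Put $\sigma_a=\frac12(1-\tau_a)$ and $a\act b=\tau_ab$. A set of axes is \emph{closed} if it is closed under $\act$. A closed generating set spans $A$ \cite{HRS}.

There is a unique symmetric form with $(xy,z)=(x,yz)$ and $(a,a)=1$ for all axes \cite{HSS}. We write $\Rad$ for its radical. For every axis $a$,
\begin{equation}\label{eq:mult}
ax=\tfrac14(x-\tau_ax)+(a,x)a.
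\end{equation}
So a subspace of $\Rad$ is an ideal precisely when it is invariant under the Miyamoto involutions of a generating set. If $(a,b)=\frac14$, then $a\act b=b\act a=a+b-4ab$, and $\tau_a,\tau_b$ generate $S_3$.

We call $A$ \emph{connected} if a closed generating set is connected under the relation $(a,b)\neq0$. In that case every proper ideal lies in $\Rad$. The \emph{Matsuo algebra} $M(\Omega)$ of a class $\Omega$ of $3$-transpositions has basis $\Omega$ and product \eqref{eq:mult}, where $\tau_a$ is conjugation and $(a,b)=1,0,\frac14$ when $ab$ has order $1,2,3$. The algebra $M(S_5)$ is the Jordan algebra $\Sym_4(\F)$ of symmetric matrices \cite{DR}.

Put $D_{x,y}=[L_x,L_y]$. The Seress lemma says that $D_{a,x}=D_{a,\sigma_ax}$ for an axis $a$.

\begin{theorem}[\cite{HRS,GSS}, {\cite[Theorems 1.1, 1.2 and Section 3]{Des}}]\label{thm:lines}
Let $a\neq b$ be axes and $t=\sigma_ab$. Then $(t^2)_0=(a,b)b_0$, where the subscript denotes the component in $A_0(a)$. If $(a,b)\neq\frac14$, then $D_{a,b}$ is a derivation, and the following hold.
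\begin{enumerate}
\item If $(a,b)=0$ and $v=ab$, then $av=bv=\frac12v$, $v^2=0$, and all $a+\lambda v$ and $b+\lambda v$ are axes.
\item If $(a,b)=1$, then all $a_\lambda=a+\lambda t+\lambda^2t^2$ are axes, $b=a_1$, and $a_\mu\act a_\lambda=a_{2\mu-\lambda}$.
\item Otherwise $a,b$ generate an algebra with basis $e,u,f$ and unit $u$. All $a_\lambda=\lambda e+\frac12u+\lambda^{-1}f$ are axes, $a=a_1$, $b$ is among them, and $a_\mu\act a_\lambda=a_{\mu^2/\lambda}$.
\end{enumerate}
\end{theorem}

In cases (ii) and (iii) we call $a,b$ \emph{adjacent}, and we call $\{a_\lambda\}$ the \emph{baric} or \emph{toric curve} through them. Put
\[T_a=\{t\in A_{1/2}(a): D_{a,t}\in\Der A\},\qquad \partial_{a,t}=-4D_{a,t},\]
so that $\partial_{a,t}a=t$. Automorphisms act on derivations by conjugation.

\begin{lemma}\label{lem:der}
Let $a$ be an axis.
\begin{enumerate}
\item If $\partial\in\Der A$, then $\partial a\in T_a$ and $\frac12(\partial-\tau_a\partial\tau_a)=\partial_{a,\partial a}$.
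\item Let $t\in T_a\cap\Rad$ and $\partial=\partial_{a,t}$. Then $\partial$ acts as $-2L_t$ on $A_0(a)$ and as $2L_t$ on $A_{1/2}(a)$. It is nilpotent, $b=\exp(\partial)a=a+t+t^2$ is an axis, and $\tau_b\tau_a=\exp(2\partial)$.
\item Let $(a,b)=\frac14$. A derivation $\partial$ that anticommutes with $\tau_a$ and $\tau_b$ and satisfies $(\partial a,b)=(\partial b,a)=0$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $\partial a\in A_{1/2}(a)$. The derivation $\partial'=\frac12(\partial-\tau_a\partial\tau_a)$ interchanges $A_{1/2}(a)$ and $\F a+A_0(a)$, and $\partial'a=\partial a$. So $\frac14\partial'=[L_a,[L_a,\partial']]=-D_{a,\partial a}$.

(ii) The first claim follows from the fusion law. It gives $\partial t=2t^2$ and $4t^3=\partial(t^2)=-2t^3$, so $\partial^3a=0$. Since $\tau_a$ is a quadratic polynomial in $L_a$, we get $0=(\operatorname{ad}\partial)^5\tau_a=(2\partial)^5\tau_a$. The rest follows.

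(iii) Let $c=a+b-4ab$. By \eqref{eq:mult}, $\partial c=\tau_b\partial a+\tau_a\partial b=-2\partial c$. As $\partial$ anticommutes with $\tau_c$, it vanishes by (i).
\end{proof}

By (iii), the derivations with image in $\Rad$ contain no sign representation of $\langle\tau_a,\tau_b\rangle$. We call this the \emph{sign rule}. In particular, if such a derivation anticommutes with $\tau_a$, then its three conjugates under $\langle\tau_a\tau_b\rangle$ add up to zero.

\begin{definition}
Let $\alpha,\beta$ be axes with $\alpha\beta=0$. A vector is \emph{flat at $(\alpha,\beta)$} if it lies in $T_\alpha\cap A_{1/2}(\beta)\cap\Rad$.
\end{definition}

If $(a,b)=0$ and $ab\in\Rad$, then $ab$ is flat at $(a,b-2ab)$.

\begin{lemma}\label{lem:flat}
Let $v$ be flat at $(\alpha,\beta)$ and $E=\partial_{\alpha,v}$. Then $E=\partial_{\beta,-v}$, $v^2=0$, and:
\begin{enumerate}
\item $E$ maps the fixed space of $\tau_\alpha\tau_\beta$ into $\F v$;
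\item $D_{c,v}\in\Der A$ for every axis $c$ with $(c,\alpha)\neq\frac14$ or $(c,\beta)\ne\frac14$;
\item if $xv=0$, then $(x,\alpha)+(x,\beta)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $E$ anticommutes with $\tau_\beta$ and $E\beta=-v$, we have $E=\partial_{\beta,-v}$. Compare the two descriptions of $E$ given by Lemma~\ref{lem:der}(ii). They show that $E$ and $L_v$ vanish on $A_0(\alpha)\cap A_0(\beta)$ and on $A_{1/2}(\alpha)\cap A_{1/2}(\beta)$. This gives $v^2=0$ and (i). It also gives $\sigma_\alpha\sigma_\beta(xv)=\frac12(x,\alpha+\beta)v$, hence (iii). For (ii), apply Theorem~\ref{thm:lines} to $c$ and the axes $\alpha,\alpha+v$, or $\beta,\beta+v$.
\end{proof}

The linearized Jordan identity says that $\Theta_{x,y,z}=D_{x,yz}+D_{y,zx}+D_{z,xy}$ vanishes. Let $\Theta(A)$ be the span of all $\Theta_{x,y,z}w$. The \emph{defect} of a linear map $D$ is the bilinear map $(z,w)\mapsto D(zw)-(Dz)w-z(Dw)$. Expanding, the defect of $D_{x,y}$ at $(z,w)$ equals
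\begin{equation}\label{eq:defect}
\Theta_{x,z,w}y-\Theta_{y,z,w}x.
\end{equation}
Borrowing P.~Hall's term, we call an ideal $N\subseteq\Rad$ \emph{marginal} if $D_{A,N}\subseteq\Der A$. The next lemma is a variant of \cite[Proposition 6.4]{Des}.

\begin{lemma}\label{lem:marginal}
Let $I_1,\dots,I_4$ be ideals, one of them spanned by axes. Join $i$ and $j$ if $D_{I_i,I_j}\subseteq\Der A$. If this graph is connected, then $\Theta_{I_1,I_2,I_3}I_4=0$. In particular, if $N$ is marginal, then $\Theta_{x,y,z}w=0$ whenever one argument lies in $N$, and $\Theta(A)N=0$.
\end{lemma}
\begin{proof}
Let $x_i\in I_i$. By \eqref{eq:defect}, the value of $\Theta_{x_i,x_j,x_k}x_l$ does not depend on the order of the four arguments. We may assume that one is an axis $a$ and the others are eigenvectors of $L_a$. Either one of these is a multiple of $a$, or two of them, $y$ and $z$, have the same eigenvalue. By the Seress lemma, $\Theta_{a,a,x}=0$ for all $x$, and $\Theta_{a,y,z}=D_{a,yz}=0$. This proves the first two claims. By \eqref{eq:defect}, $\Theta=\Theta_{x,y,z}$ now obeys the Leibniz rule on $A\times N$, so $(\Theta w)n=\Theta(wn)-w(\Theta n)=0$ for $n\in N$.
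\end{proof}

We will use freely that a group generated by a finite normal set of involutions is finite.

\begin{lemma}\label{lem:split}
Let $X$ be a closed set of axes with finite image in $A/\Rad$, and with $\tau_a\ne1$ for $a\in X$. Let $H=\exp\mathfrak h$, for a nilpotent Lie algebra $\mathfrak h$ of nilpotent derivations with image in $\Rad$. Suppose that $H$ preserves $X$, is normalized by the $\tau_a$, and contains $\tau_a\tau_b$ whenever $a,b\in X$ are congruent modulo $\Rad$. Then $X$ contains a closed set of representatives modulo $\Rad$.
\end{lemma}
\begin{proof}
The group $H$ is nilpotent, uniquely divisible, and of finite index in $H\langle\tau_a:a\in X\rangle$. So it has a complement $W$, and any two involutions in a coset of $H$ are conjugate under $H$. Hence every congruence class in $X$ contains an axis $a$ with $\tau_a\in W$. This axis is unique by Theorem~\ref{thm:lines}(ii).
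\end{proof}

\section{The algebras in the classification}\label{sec:examples}

An \emph{axis system} is a set $X$ with an operation $\act$ and a symmetric function $(\,,)\colon X\times X\to\F$, subject to two conditions. First, $(a,a)=1$, and $\tau_a=a\act{\cdot}$ is an automorphism of $(X,\act,(\,,))$ that fixes $a$ and has square $1$. Second, the elements
\[r(a,b)=b\act a-a\act b-\bigl(4(a,b)-1\bigr)(b-a)\]
lie in the radical of the induced form on $\F X$. This is an axet \cite{MS} with a form. By \eqref{eq:mult}, a closed set of axes is an axis system, and $r(a,b)$ evaluates to $4(ab-ba)=0$.

\begin{lemma}\label{lem:universal}
Formula \eqref{eq:mult} makes $\mathcal A(X)=\F X/\langle r(a,b):a,b\in X\rangle$ an algebra of Jordan type. An algebra spanned by axes that form a homomorphic image of $X$ is a quotient of $\mathcal A(X)$.
\end{lemma}
\begin{proof}
Define a product on $\F X$ by \eqref{eq:mult}. The span of the $r(a,b)$ is invariant and lies in the radical, so it is a left ideal. It contains all commutators, so it is an ideal with commutative quotient. Each $L_a$ has the required eigenspaces and is self-adjoint, and $\tau_a$ is an automorphism. This gives the fusion law, since $(a,zz')=(az,z')=0$ for $z,z'\in A_0(a)$. The last claim is clear.
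\end{proof}

\subsection{Wreath algebras}
Let $n\geq3$ and let $K$ be a group, or a Moufang loop if $n=3$. Call $\varphi\colon K\to\F$ \emph{cubic} if $\varphi(1)=1$, the function $(k,h)\mapsto\varphi(k^{-1}h)$ is symmetric and invariant under left and right translations, and
\[\varphi(xk^2)-\varphi(xk^{-1})=\chi(k)\bigl(\varphi(xk)-\varphi(x)\bigr),\qquad\text{where }\chi=4\varphi-1.\]
Examples are $\varphi=1$ on any $K$, $\chi=\tr$ on $\mathrm{SO}_3(\F)$, and $\chi=1+\tr$ on $\mathrm{SL}_2(\F)$.

Let $X_n(K,\varphi)$ consist of symbols $k_{ij}=(k^{-1})_{ji}$, for $k\in K$ and distinct $i,j\leq n$. For distinct indices put
\begin{align*}
k_{ij}\act h_{ij}&=(kh^{-1}k)_{ij},& k_{ij}\act h_{jl}&=(kh)_{il},& k_{ij}\act h_{lm}&=h_{lm},\\
(k_{ij},h_{ij})&=\varphi(k^{-1}h),&(k_{ij},h_{jl})&=\tfrac14,&(k_{ij},h_{lm})&=0.
\end{align*}
The operation is conjugation in $K\wr S_n$, or in the group with triality of $K$ \cite{Hall19}. Every nonzero $r(a,b)$ is conjugate to some $r(1_{12},k_{12})$, so this is an axis system precisely when $\varphi$ is cubic.

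\begin{definition}
The \emph{wreath algebra} $W_n(K,\varphi)$ is $\mathcal A(X_n(K,\varphi))$.
\end{definition}

For a group $K$, it is a sum of $\binom n2$ copies of the quotient of $\F K$ by the relations
\begin{equation}\label{eq:cubic}
k^2-k^{-1}=\chi(k)(k-1).
\end{equation}

\begin{example}\label{ex:eighteen}
For $K=\langle k\rangle\cong\mathbb Z$, the algebra $W_4(K,1)$ has four generators and dimension $18$. Put $s=k-2+k^{-1}$. The vectors $1_{13}+1_{24}-1_{14}-1_{23}$ and $s_{13}+s_{24}-s_{14}-s_{23}$ have eigenvalue $\frac12$ for both $1_{12}$ and $1_{34}$. Their product is $s_{12}+s_{34}-\frac12(s_{13}+s_{14}+s_{23}+s_{24})$, which is not in $\F1_{12}+\F1_{34}$. So the algebra is not Jordan. It is not a Matsuo quotient either: the spanning $3$-transpositions would embed in $\Sym_3(\F)$ as a simply laced root system of rank $3$, which has at most six reflections.
\end{example}

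\subsection{Root algebras and Burkhardt algebras}
For $d,e$ in a class $\Omega$ of $3$-transpositions, write $d\perp e$ if $de$ has order $2$ and $d\sim e$ if it has order $3$. Fischer classified the finite $3$-transposition groups without nontrivial solvable normal subgroups \cite{Fis}, \cite[Theorem 5.1]{HS}. They are the groups $S_n$ with $n\geq5$, two groups mapping onto $S_3$, and the remaining symplectic, orthogonal, unitary and sporadic groups. We call these remaining groups and their classes \emph{large}.

We need the following standard properties of a large class \cite{Fis,Asc}. The group is transitive on pairs $d\perp e$ and on pairs $d\sim e$. Each $d^\perp$ is connected of diameter $2$ under $\sim$. Finally, $\Omega$ contains subsets with diagrams $A_4$ and $D_4$, since it contains the class of $\mathrm O_6^-(2)$ or of $\mathrm{SU}_4(2)$.

A \emph{reflection module} for $\Omega$ is a vector space with involutions $\tau_d=1-2\sigma_d$, $d\in\Omega$, such that $\tau_d\tau_e\tau_d=\tau_{ded}$, $\sigma_d\sigma_e=0$ for $d\perp e$, and $\sigma_d\sigma_e\sigma_d=\frac14\sigma_d$ for $d\sim e$. The last condition says that $\langle\tau_d,\tau_e\rangle$ has no sign representation.

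\begin{lemma}\label{lem:six}
Let $\Omega$ be large.
\begin{enumerate}
\item If a finite class $I$ of $3$-transpositions maps onto $\Omega$ and $M(I)/\Rad$ is Jordan, then $I\cong\Omega$, and $\Omega$ is the class of reflections of $W(E_6)$, $W(E_7)$, $W(E_8)$, $W(K_5)$, $W(K_6)$ or $W(U)$.
\item A nontrivial irreducible reflection module for $\Omega$ is a constituent over $\F$ of the real reflection representation of one of these six groups.
\end{enumerate}
\end{lemma}

Here $W(K_5)$ and $W(K_6)$ are the complex reflection groups $G_{33}$ and $G_{34}$, and $W(U)$ is the quaternionic reflection group of rank $5$ \cite{Coh1,Coh2}. Their real reflection representations are obtained by restricting scalars.

\begin{proof}
By \cite[Theorem 1.1]{GMS}, the central type of $I$ is solvable, or is $S_m$, $2^{\bullet1}{:}S_m$ or $3^{\bullet1}{:}S_m$, or is one of $\mathrm O_6^-(2)$, $\mathrm{Sp}_6(2)$, $\mathrm O_8^+(2)$, $\mathrm{SU}_4(2)$, ${}^+\Omega_6^-(3)$, $\mathrm{SU}_5(2)$. This gives (i).

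For a reflection module $Y$, the map $d\mapsto\sigma_d$ is a homomorphism $M(\Omega)\to\operatorname{End}(Y)^+$. If $Y$ is irreducible and nontrivial, the image is a semisimple Jordan algebra, so it is $M(\Omega)/\Rad$. The reflection representations identify this algebra with the real, complex or quaternionic hermitian matrices, split over $\F$. Its irreducible associative representations are the natural ones \cite{Jac}.
\end{proof}

Let $(W,I)$ be a finite $3$-transposition group acting on a finite-dimensional nilpotent Lie algebra $\g$. The conjugacy class of $\exp(\g)\rtimes W$ containing $I$ consists of the elements $[d,y]=\exp(y)d\exp(-y)$, with $d\in I$ and $y\in\sigma_d\g$. With the form pulled back from $M(I)$, it is an axis system $X$. Let $\mathcal A(I,\g)$ be the quotient of $\mathcal A(X)$ by the common kernel of the linear forms that are polynomial in $y$ for each $d$. This kernel is an invariant subspace of the radical, so $\mathcal A(I,\g)$ is of Jordan type.

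Let $V$ be a $5$-dimensional reflection representation of the Burkhardt group $W(K_5)=\{\pm1\}\times\mathrm{SU}_4(2)$. The modules $S^2V$, $\Lambda^2V$ and $(V\otimes V^*)/\F$ are irreducible. Moreover $S^2V\cong S^2V^*$ by means of the Burkhardt quartic, whereas $\Lambda^2V\not\cong\Lambda^2V^*$ \cite{Atlas}.

\begin{definition}
We call $\mathcal A(I,\g)$ a \emph{root algebra} if $W$ maps onto one of the six reflection groups, at most two elements of $I$ lie over each reflection, and $\g$ is abelian and a sum of nontrivial irreducible reflection modules.

We call it a \emph{Burkhardt algebra} if $W=W(K_5)$ and $\g=\g_1\oplus\g_2\oplus\g_3$ is graded, where $\g_1,\g_3$ are sums of copies of $V$ and $V^*$, and $\g_2$ is a sum of copies of $S^2V$ and $\F$.
\end{definition}

For instance, the reflections of $W(E_8)$ and $m$ copies of its reflection representation give a root algebra of dimension $120\binom{m+2}{2}$.

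\subsection{Amalgams}
Let $a_1,\dots,a_r$ be axes of an algebra $J$, and $b_1,\dots,b_r$ axes of an algebra $M$. Suppose that $a_k\mapsto b_k$ induces an isomorphism between the subalgebras they generate, taken modulo their radicals. The subalgebra of $J\oplus M$ generated by the pairs $(a_k,b_k)$ is an \emph{amalgam} of $J$ and $M$. The pairs inherit the fusion law, and the hypothesis makes them primitive. So an amalgam is of Jordan type.

\section{The flat ideal}\label{sec:flat}

\begin{definition}
A \emph{labelling} of a closed generating set $X$ is a map $\pi$ onto a class $\Omega$ of $3$-transpositions, with $|\Omega|>1$, that turns $\act$ into conjugation and satisfies
\[(a,b)=\tfrac14\ \text{ if }\pi(a)\sim\pi(b),\qquad (a,b)=0\ \text{ if }\pi(a)\perp\pi(b).\]
Its fibres are denoted $X_d$. The \emph{flat ideal} $N$ is the span of the products $ab$ with $\pi(a)\perp\pi(b)$. The labelling is \emph{sharp} if $N=0$.
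\end{definition}

For such $a,b$ we have $4ab=b-a\act b=a-b\act a$. The first expression is orthogonal to all axes of $X$ outside the fibre of $b$, and the second to those outside the fibre of $a$. So $N\subseteq\Rad$, and $N$ is an ideal. Note also that $X$ is a single orbit under its Miyamoto involutions.

A \emph{cell} is a connected component of the set of all axes of $A$ under adjacency.

\begin{proposition}\label{prop:label}
Let $A$ be finitely generated, connected and not Jordan. Let $X$ be the union of the cells that meet the closure of a finite generating set of axes. Then $X$ is closed and has a labelling by the transpositions of $S_n$, with $n=3$ or $n\geq5$, or by a large class.
\end{proposition}
\begin{proof}
A point of a curve is adjacent to all but finitely many of the others, so every curve lies in a cell. For an axis $c$ outside that cell, $(c,\cdot)$ takes only the values $0$ and $\frac14$ on the curve, so it is constant there. Hence the form is constant on $C\times C'$ for distinct cells $C,C'$.

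Let $a\in C$ and $b\in C'$. If $(a,b)=0$, then $(b,a\act b)=1$, so $\tau_aC'=C'$. If $(a,b)=\frac14$, then $\tau_aC'=\tau_bC$, and this cell differs from $C$ and $C'$. Thus the permutation $t_C$ that $\tau_a$ induces on the cells depends only on $C$, and $X$ is closed. In the first case $t_C$ and $t_{C'}$ commute, and in the second their product has order $3$.

Suppose that $X$ is a single cell. Join $a,b\in X$ by a path $a=p_0,\dots,p_m=b$ of adjacent axes, and let $c_i$ run over the curve through $p_{i-1}$ and $p_i$. The axes $b'=\tau_{c_m}\tau_{p_{m-1}}\cdots\tau_{c_1}\tau_{p_0}a$ form an irreducible family containing $a$ and $b$. On a dense open subset $(a,b')\neq\frac14$, so $D_{a,b'}$ is a derivation throughout the family. Then $A$ is Jordan by Lemma~\ref{lem:marginal}, a contradiction.

So $a\mapsto t_C$ is a labelling. The group generated by the $t_C$ is finitely generated, hence finite \cite{CH}. Passing to a nonabelian quotient gives another labelling. Choose such a quotient $W$ all of whose proper quotients are abelian. If $W'$ is abelian, it is generated by elements of order $3$ inverted by the transpositions, and $W=S_3$. Otherwise $W$ has no nontrivial solvable normal subgroup and no quotient $S_3$, and Fischer's theorem applies.
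\end{proof}

\subsection{The sharp case}
A \emph{base} of a labelled set is a closed subset that meets each fibre exactly once.

\begin{proposition}\label{prop:wreath}
If $X$ has a sharp labelling by the transpositions of $S_n$, then $X\cong X_n(K,\varphi)$ for some $(K,\varphi)$. Hence $A$ is a quotient of $W_n(K,\varphi)$.
\end{proposition}
\begin{proof}
Axes over the transpositions $(i,i+1)$ give an action of $S_n$ and generate a base. Let $K$ be the fibre over $(12)$, with base point $1$. It is fixed pointwise by the permutations of $\{3,\dots,n\}$, so we may define $k_{ij}=gk$ for any $g$ with $g(1)=i$ and $g(2)=j$. Define $kh$ by $k_{12}\act h_{23}=(kh)_{13}$, and $k^{-1}$ by $k_{21}=(k^{-1})_{12}$. Since $\act$ is symmetric and involutory on these pairs, $K$ is a loop with the inverse property.

Applying the involution of $k_{12}$ to $h_{12}=h_{13}\act1_{32}$ gives $k_{12}\act h_{12}=(k(h^{-1}k))_{12}$. Applying it to $h_{21}\act(kx)_{13}=(h(kx))_{23}$ gives $(k(hk))x=k(h(kx))$, so $K$ is Moufang. If $n\geq4$, applying it to $h_{23}\act x_{34}=(hx)_{24}$ gives associativity. Finally, the involution of $k_{13}$ shows that $(k_{12},h_{12})$ depends only on $k^{-1}h$.
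\end{proof}

\begin{proposition}\label{prop:large}
Let $A$ be finitely generated. Suppose that $X$ has a sharp labelling by a large class $\Omega$, and contains the curve through any two adjacent members. Then $A$ is a quotient of a Matsuo algebra or of a root algebra. If $A/\Rad$ is Jordan, then $\Omega$ is one of the six classes of Lemma~\ref{lem:six}, $X$ contains a base, and each fibre is a single class modulo $\Rad$.
\end{proposition}
\begin{proof}
Let $G_d=\langle\tau_a\tau_b:a,b\in X_d\rangle$. Any pair $d\sim e$ lies in a subgroup $S_5$. So Proposition~\ref{prop:wreath} identifies $X_e$ with a group $K$ on which $G_d$ acts as the group of left translations. Choose $d',d''\sim e$ with $d,d',d''$ pairwise perpendicular. Then $G_d,G_{d'},G_{d''}$ commute with each other and are transitive on $X_e$, so $K$ is abelian. The span $R$ of $X_e$ is a quotient ring of $\F K$ satisfying \eqref{eq:cubic}, and $\chi$ extends linearly to $R$.

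\emph{Case 1: $X$ contains no curve.} If $(a,b)=0$, then $a\act b=b$, as otherwise these two axes would be adjacent. So $X$ is a class of $3$-transpositions, which is locally finite \cite{CH}, and $A$ is a quotient of $M(X)$.

\emph{Case 2: $X$ contains a toric curve.} We may assume that it passes through $1\in K$. It is then a subgroup $\{a_\lambda\}\cong\F^\times$, so $a_\lambda=\lambda e_++e_0+\lambda^{-1}e_-$ for orthogonal idempotents of $R$. Given $k\in K$, put $\chi_\pm=\chi(ke_\pm)$. Substitute $ka_\lambda$ in \eqref{eq:cubic} and compare powers of $\lambda$. This gives $ke_\pm=\chi_\pm e_\pm$, $\chi_+\chi_-=1$ and $ke_0=e_0$. So $k=a_{\chi_+}$, and every fibre is a toric curve.

Let $x_d$ be the derivative at $\lambda=1$ of $\tau_{a_\lambda}\tau_{a_1}$ on the curve $X_d$. In the notation of Theorem~\ref{thm:lines}(iii) it equals $16D_{e,f}$, so up to sign it depends only on $d$. These automorphisms preserve all fibres, so Lemma~\ref{lem:der}(iii) applies. It shows that, for $a\in X_d$, the involution $\tau_a$ sends $x_e$ to $x_e\pm x_d$ if $e\sim d$. It also negates $x_d$, and fixes $x_e$ if $e\perp d$. Thus $\{\pm x_d\}$ is a simply laced root system with reflections $\Omega$.

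Axes over the simple reflections give an action of the Weyl group. They generate a base, because the centralizer of a reflection is generated by reflections. To each base axis $a$ add the two axes $b$ of its fibre with $(a,b)=\frac14$. These correspond to the cube roots of unity in $K$. So we obtain a closed spanning set of $3|\Omega|$ axes, and $A$ is a quotient of its Matsuo algebra.

\emph{Case 3: $X$ contains curves, all baric.} The form takes finitely many values on $X$, so adjacent axes are congruent modulo $\Rad$. Hence $K_1=\{k:\varphi(k)=1\}$ is a nontrivial subgroup and $\varphi$ is constant on its cosets. By Theorem~\ref{thm:lines}(ii), $K_1$ is torsion-free and each of its elements is a square in $K_1$.

Let $1\neq u\in K_1$. If $\varphi(k)=\frac14$, then $k^3=(ku)^3=1$, which is impossible. So $K/K_1$ has exponent at most $2$, and $(k-1)(k+1)^2=0$ for $k\notin K_1$, while $(u-1)^3=0$. Suppose that $k,k',kk'\notin K_1$. Modulo any maximal ideal of $R$ one of them, say $k$, equals $1$. In the localization, $k=1=ku$. Thus $u=1$, a contradiction. So $[K:K_1]\le2$.

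Let $H=\langle\tau_a\tau_b:a,b\in X\text{ adjacent}\rangle$. Each generator acts on $X_e$ trivially or as translation by a square, so it acts there as an element of $G_e$. The actions of $G_e$ and of any $G_d$ on $X_e$ commute. Hence $H$ is abelian and is centralized by every $G_d$. By Lemma~\ref{lem:der}(ii), $H=\exp Y$ for an abelian Lie algebra $Y$ of derivations. Since $\exp(\sigma_dY)\subseteq G_d$, sharpness and the sign rule make $Y$ a reflection module. By Lemma~\ref{lem:split}, $X=\exp(Y)I$ for a closed set $I$ of representatives modulo $\Rad$. A finite-dimensional submodule of $Y$ suffices to obtain the generators, so $A$ is a quotient of a root algebra by Lemma~\ref{lem:six}(ii).

The last statement follows in all three cases from Lemma~\ref{lem:six}(i).
\end{proof}

\subsection{Marginality}
A \emph{frame} is a closed set of ten axes $a_{ij}$ that multiply as the transpositions in $M(S_5)$. It gives an action of $S_5$ on $A$.

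\begin{lemma}\label{lem:frame}
Let $\{a_{ij}\}$ be a frame and let $v$ be flat at $(a_{12},a_{34})$. Then $D_{a_{23},v}$ is a derivation.
\end{lemma}
\begin{proof}
Assume $v\ne0$. Let $E_{ij|kl}$ and $v_{ij|kl}$ be the images of $\partial_{a_{12},v}$ and $v$ under the permutation taking $1,2,3,4$ to $i,j,k,l$. They are alternating in $i,j$ and in $k,l$. The sign rule gives
\begin{equation}\label{eq:add}
E_{ij|kl}+E_{ij|lm}+E_{ij|mk}=0,\qquad E_{ij|kl}+E_{jk|il}+E_{ki|jl}=0.
\end{equation}
The only irreducible $S_4$-module that has a vector negated by $(12)$ and $(34)$, and no sign representation of $S_3$, is the $2$-dimensional one. Hence $E_{kl|ij}=E_{ij|kl}$ and $v_{kl|ij}=-v_{ij|kl}$.

Modulo the three vectors not involving the index $5$, the vector $v_{i5|kl}$ is independent of $i$ and additive in $kl$. So these relations define a module of dimension at most $6$. Therefore $v_{ij|kl}\mapsto(e_i-e_j)\wedge(e_k-e_l)$ identifies the span $N_0$ of these vectors with the irreducible module of alternating $5\times5$ matrices with zero row sums.

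\emph{Step 1.} Let $D=D_{a_{12},a_{23}}$, let $\delta$ be its defect, and put $\mathcal K=\{x:\delta(x,A)=0\}$. This subspace is invariant under $S_3\times\langle(45)\rangle$. Grade $A=\bigoplus_{i\in\mathbb Z/3}A^i$ by the eigenvalues of $\rho=(123)$. We claim that
\begin{equation}\label{eq:grading}
\delta(A^i,A^j)=0\quad\text{unless } i=j\neq0.
\end{equation}
For any axis $a$, the fusion law gives $[D_{a,x},L_a]=-\frac14L_{\sigma_ax}=L_{D_{a,x}a}$. So $\mathcal K$ contains the nondegenerate subalgebra $\ell=\langle a_{12},a_{23},a_{13}\rangle$. Since $(\delta(x,y),z)$ is symmetric, $\delta$ takes values in $\ell^\perp$. On $\ell^\perp$ we have $D=\pm\frac1{16}(\rho-\rho^{-1})$, which acts in degrees $0,1,-1$ by scalars $\lambda_0=0$, $\lambda_1$, $\lambda_{-1}=-\lambda_1$. For $x,y\in\ell^\perp$ of degrees $i,j$, the vector $\delta(x,y)$ is $\lambda_{i+j}-\lambda_i-\lambda_j$ times the projection of $xy$ to $\ell^\perp$. This proves \eqref{eq:grading}.

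\emph{Step 2.} Let $Z$ be the span of the $E_{ij|45}$. We show that $[Z,D]\subseteq\Der A$ and $Z(A)+N_0\subseteq\mathcal K$.

Write $E_{ij|45}=\partial_{a_{45},t}$. By Lemma~\ref{lem:flat}(ii), $D_{a_{12},t}$ and $D_{a_{23},t}$ are derivations, so $t\in\mathcal K$ by \eqref{eq:defect}. As $D$ commutes with $L_{a_{45}}$, we get $[D,E_{ij|45}]=\partial_{a_{45},Dt}$. This is a derivation, because $T_{a_{45}}$ is $\rho$-invariant.

For any derivation $E$, the defect of $[E,D]$ is
\begin{equation}\label{eq:bracket}
E\delta(x,y)-\delta(Ex,y)-\delta(x,Ey).
\end{equation}
The space $Z$ is spanned by elements $E$ of degree $j=\pm1$. For $y\in A^i$ and $x\in A^{i-j}$, the outer terms of \eqref{eq:bracket} vanish by \eqref{eq:grading}, so $\delta(Ex,y)=0$. Hence $Z(A)\subseteq\mathcal K$. By Lemma~\ref{lem:der}(i) and \eqref{eq:add}, $E_{12|45}$ sends $a_{12},a_{34},a_{14}$ to $v_{12|45},\frac12v_{12|34},\frac12v_{14|25}$. So $N_0\subseteq\mathcal K$.

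\emph{Step 3.} We show that $E_{14|25}(A)\subseteq\mathcal K$. Let $\mathcal U$ be an irreducible $S_3\times\langle(45)\rangle$-module of linear forms vanishing on $\mathcal K$. It has dimension $2$ by \eqref{eq:grading}, and $(45)$ acts by a sign $\eta$. For $f\in\mathcal U$, the form $fE_{ij|kl}$ is negated by $(ij)(kl)$, by Lemma~\ref{lem:flat}(i) and Step 2.

Suppose that $(12)f=\epsilon f$, and put $y=fE_{12|34}=fE_{12|35}$. Then
\[(12)y=-\epsilon y,\qquad (34)y=(35)y=\epsilon y,\qquad (45)y=\eta y.\]
So $y=0$ if $\epsilon=-\eta$. Let $\epsilon=\eta$. Modulo the other eigenvector of $(12)$ we have $\rho^{\pm1}f\equiv-\frac12f$, so the second relation in \eqref{eq:add} gives $y=\frac12(\rho y+\rho^{-1}y)$. Thus $\rho y=y$, and $(23)y=-\epsilon y$. Since $(34)y=\epsilon y$, the braid relation forces $y=0$.

Therefore $\mathcal U$ annihilates all $E_{ij|k4}$ and $E_{ij|k5}$ with $\{i,j,k\}=\{1,2,3\}$. By \eqref{eq:add}, $fE_{i4|j5}$ is then independent of $i,j$, and so is negated by every $(i4)(j5)$. These permutations generate the perfect group $A_5$, so $fE_{14|25}=0$.

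\emph{Step 4.} By \eqref{eq:add}, $3E_{14|25}\equiv E'+E''\pmod Z$, where
\[E'=E_{14|25}+E_{24|35}+E_{34|15},\qquad E''=E_{23|14}+E_{13|24}.\]
The derivation $E'$ commutes with $\rho$, hence with $S_3$ by the sign rule, and hence with $D$. Moreover $E''a_{12}=0$ and $E''a_{23}=\frac32n$, where $n=v_{23|14}$. So
\[[E_{14|25},D]\equiv\tfrac12D_{a_{12},n}\pmod{\Der A}.\]
Let $\mathcal Y$ be the span of the values of the defect of $D_{a_{12},n}$. By \eqref{eq:bracket} and Step 3, $\mathcal Y\subseteq E_{14|25}(A)$. If $g$ permutes $\{3,4,5\}$, then $\sigma_{a_{12}}(gn-n)$ is a combination of the vectors $v_{12|kl}\in T_{a_{12}}$. So $g\mathcal Y=\mathcal Y$, and $\mathcal Y\subseteq E_{1k|2l}(A)$ whenever $\{k,l,m\}=\{3,4,5\}$.

Let $y\in\mathcal Y$. By Lemma~\ref{lem:flat}(i), $y+(1k)(2l)y\in\F v_{1k|2l}$. These permutations again generate $A_5$, so $y\in N_0$. Moreover $y$ has no component fixed by both $(1k)$ and $(2l)$. In matrix terms, $y_{m1}+y_{mk}=0=y_{m2}+y_{ml}$. Hence $y_{mk}=y_{ml}$, and
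\[y_{34}=y_{35}=-y_{54}=y_{43}=-y_{34}.\]
It follows that $y=0$. So $D_{a_{12},n}$ is a derivation, and conjugating by $(13)$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:flat}
In the situation of Proposition~\ref{prop:label}, the flat ideal $N$ is marginal. If $N\neq0$, then $X$ contains a frame, and $\Theta(A)$ is an ideal contained in $\Rad$.
\end{theorem}
\begin{proof}
Let $v$ be flat at $(\alpha,\beta)$, with $\pi(\alpha)\perp\pi(\beta)$, and let $\gamma\in X$. We must show that $D_{\gamma,v}$ is a derivation. By Lemma~\ref{lem:flat}(ii), we may assume $\pi(\alpha)\sim\pi(\gamma)\sim\pi(\beta)$. There is a $d$ perpendicular to $\pi(\alpha)$ and $\pi(\gamma)$, and for $S_n$ we can take $d\sim\pi(\beta)$.

We first find $\xi\in X_d$ with $\xi\alpha=\xi\gamma=0$. Take $\xi_0\in X_d$, and put $\xi_1=\xi_0-2\alpha\xi_0$ and $s=\gamma\xi_1$. Then $\alpha\xi_1=0$, $s\in T_{\xi_1}\cap\Rad$ and $s^2=0$. By Lemma~\ref{lem:der}(ii), $\partial_{\xi_1,s}(s\alpha)=2s(s\alpha)$, while the Leibniz rule gives $-2s(s\alpha)$. So $s\cdot\tau_\alpha s=0$, and $\xi=\xi_1-\frac43(s+\tau_\alpha s)$ is an axis. It is the average of $\xi_1$ under $\langle\tau_\alpha,\tau_\gamma\rangle$, so it annihilates $\alpha$ and $\gamma$.

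If $d\sim\pi(\beta)$, then $\alpha,\gamma,\beta,\xi$ generate a frame and Lemma~\ref{lem:frame} applies. Otherwise $\Omega$ is large and $d\perp\pi(\beta)$. Choose $\beta'\in X$ with $\alpha\beta'=0$, $\pi(\beta')\perp\pi(\alpha)$ and $d\sim\pi(\beta')\sim\pi(\beta)$. Then $\beta''=\beta\act\beta'$ has the same properties. Since $\tau_\beta\in\langle\tau_{\beta'},\tau_{\beta''}\rangle$, we have $v\in\sigma_{\beta'}T+\sigma_{\beta''}T$, where $T=T_\alpha\cap\Rad$. So $v$ is a sum of flat vectors covered by the previous cases.

Now let $v\neq0$. The construction above puts $\alpha,\beta$ in a frame. By Lemmas~\ref{lem:marginal} and~\ref{lem:flat}(iii), $\Theta(A)$ is orthogonal to $a_{ij}+a_{kl}$ for all disjoint pairs. The disjointness graph has a $5$-cycle, so $\Theta(A)$ is orthogonal to $\alpha$, and hence to its orbit $X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

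Let $A$ be finitely generated, connected and not Jordan, and let $X$ and $\Omega$ be as in Proposition~\ref{prop:label}. If $N=0$, then Propositions~\ref{prop:wreath} and~\ref{prop:large} apply. So we assume $N\neq0$. Then $\Omega$ is large or belongs to $S_n$ with $n\geq5$, and $A/\Rad$ is Jordan.

\subsection{Coordinates}
Let $Q$ be an associative algebra with involution whose symmetric elements are the scalars, and let $(P,h)$ be a hermitian right $Q$-module. Write $P^*$ for the conjugate module. Then $P\otimes_QP^*$ is an associative algebra acting on $P$, with $(xy^*)z=x\,h(y,z)$. Let $\Her(P)$ be the Jordan algebra spanned by the elements $\langle x,y\rangle=xy^*+yx^*$. If $h(u,u)=1$, then $uu^*$ is an axis. For an ideal $\cc$ of $Q$, let $\Her(P,\cc)$ be the span of the $\langle xc,y\rangle$ with $c\in\cc$.

\begin{lemma}\label{lem:coord}
Let $B$ be a Jordan algebra containing $\Sym_4(\F)$, and suppose that the diagonal idempotents are axes of $B$. Then there are $Q$ and $P=Q^4\perp M$ as above, and a homomorphism $\theta\colon\Her(P)\to B$ extending the inclusion of $\Sym_4(\F)$, with the following properties.
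\begin{enumerate}
\item The image of $\theta$ is an ideal, and its kernel annihilates $P$.
\item Each ideal $I$ of $B$ with $I\cap\Sym_4(\F)=0$ determines an ideal $\cc$ of $Q$ such that $\theta\Her(P,\cc)\subseteq I$, and $h(P,nP)\subseteq\cc$ whenever $\theta(n)\in I$.
\item This ideal satisfies $\bar c=-c$ and $qc=c\bar q$ for $c\in\cc$ and $q\in Q$. Hence $[Q,Q]\cc=0$ and $\cc^3=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B_{ij}$, $0\leq i,j\le4$, be the Peirce spaces. By \cite[Chapter III]{Jac}, $\sum_{i,j\geq1}B_{ij}=H_4(Q)$, and its associative representation on $\sum_iB_{i0}$ extends to $M_4(Q)$. So $B_{i0}=\{m[i]:m\in M\}$ for a right $Q$-module $M$, with $2q[ji]\cdot m[i]=(m\bar q)[j]$. We use the Peirce identity
\begin{equation}\label{eq:peirce}
z(xy)=\bigl((zx)y+(zy)x\bigr)_0\qquad(x,y\in B_{1/2}(e),\ z\in B_0(e)),
\end{equation}
where $e$ is the $i$-th diagonal idempotent.

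For $i\ne j$, define $h$ by $2m[i]m'[j]=h(m,m')[ij]$. Taking $(x,y,z)=(q[ki],m[i],m'[j])$ shows that $h$ is independent of $i,j$ and is hermitian. Taking $(q[ji],m[i],m'[j])$ shows two things. First, the $B_{jj}$-coordinate of $2m[j]m'[j]$ is $h(m,m')+h(m',m)$. Second, $((m\bar q)[j]m'[j])_{00}=(m[i](m'q)[i])_{00}$. With $e_1,\dots,e_4$ the standard basis of $Q^4$, we may therefore define
\[\theta\langle e_iq,e_j\rangle=q[ij],\qquad\theta\langle m,e_i\rangle=m[i],\qquad\theta\langle m,m'\rangle=2(m[i]m'[i])_{00}.\]
This map preserves the products not involving $\Her(M)$. The remaining products are determined in both algebras by \eqref{eq:peirce}, with $x=m[i]$, $y=m'[i]$, and $z$ first in $B_{j0}$ and then in $B_{00}$. The same identity shows that the image is an ideal. An element $k$ of the kernel lies in $\Her(M)$, and multiplying it by $\langle m,e_1\rangle$ gives $km=0$. This proves (i).

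Put $\cc=\{c:c[12]\in I\}$. The ideal $\theta^{-1}(I)$ is the sum of its Peirce components, and (ii) follows on multiplying these by the elements $\langle e_iq,e_j\rangle$ and $\langle m,e_i\rangle$. The product $c[12]\cdot1[12]$ shows that $c+\bar c=0$. Then $qc=-\overline{qc}=c\bar q$, and $qq'c=c\bar q'\bar q=q'qc$. Finally, elements of $\cc$ anticommute, so $c''$ both commutes and anticommutes with $cc'$.
\end{proof}

We apply this to
\[B=\{(x,y)\in A\oplus A:x-y\in N\}\big/\{(x,x):x\in\Theta(A)\}.\]
By Theorem~\ref{thm:flat} and Lemma~\ref{lem:marginal}, we are dividing by an ideal, and $B$ is Jordan. Write $\tilde x$ for the image of $(x,x)$. We identify $N$ with the ideal $(N,0)$ of $B$, and put $N'=(0,N)$. Then $NN'=0$ and $B/N'\cong A/\Theta(A)$.

A frame gives a subalgebra $\Sym_4(\F)$ of $B$. Its diagonal idempotents are axes, being conjugate to the frame axes under Peirce reflections. Let $\cc$ and $\cc'$ be the ideals of $Q$ determined by $N$ and $N'$. Then
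\begin{equation}\label{eq:cc}
\cc\cc'=\cc'\cc=0.
\end{equation}

\begin{lemma}\label{lem:vectors}
For each $a\in X$ there is a unit vector $u_a$ with $\tilde a=\theta(u_au_a^*)$, and $u_au_a^*$ is unique. If $\pi(a)\perp\pi(b)$, there is a $c\in\cc$ with
\[ab=\tfrac12\theta\langle u_ac,u_b\rangle\ \text{ in }N,\qquad h(u_a,u_b)-c\in\cc'.\]
If moreover $ab=0$, then $h(u_a,u_b)=0$.
\end{lemma}
\begin{proof}
Such vectors exist for the frame axes. Suppose that $u_b$ exists and $(a,b)=\frac14$. Then $\sigma_b\tilde a=\theta\langle u_b,p\rangle$ with $p\perp u_b$, and by Theorem~\ref{thm:lines} we can take $u_a=\frac12u_b+2p$. So $u_a$ exists for all $a\in X$. Uniqueness follows from Lemma~\ref{lem:coord}(i).

Let $\pi(a)\perp\pi(b)$ and $y=h(u_a,u_b)$. Then $y\bar y=(a,b)=0$. So $p=u_b-u_ay$ is a unit vector orthogonal to $u_a$, with $\theta(pp^*)=\tilde b-2\tilde a\tilde b$ and $\tilde a\tilde b=\frac12\theta\langle u_ay,p\rangle$. The element $(ab,0)$ has eigenvalue $\frac12$ for $\tilde a$ and for $\theta(pp^*)$. Hence it equals $\frac12\theta\langle u_ac,p\rangle$ for some $c\in Q$. Lemma~\ref{lem:coord}(ii) gives $c\in\cc$ and $y-c\in\cc'$, and it gives $y=0$ if $ab=0$. Since $c\bar y$ is skew, $\langle u_ac,p\rangle=\langle u_ac,u_b\rangle$.
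\end{proof}

Put $N_i=\theta\Her(P,\cc^i)$. These are ideals of $A$, with $N_1=N$, $NN_i\subseteq N_{i+1}$ and $N_3=0$.

\begin{lemma}\label{lem:lift}
If a finite subgroup of $\langle\tau_b:b\in X\rangle$ fixes $a\in X$ modulo $N$, then it fixes an axis in $a+N$. Moreover $X$ contains a base.
\end{lemma}
\begin{proof}
Suppose that the group fixes $a$ modulo $N_i$. Then $ga=a+t_g+t_g^2$ with $t_g\in\sigma_aN_i\subseteq T_a$. Let $t$ be the average of the $t_g$. The axis $a+t+t^2$ is fixed modulo $N_{i+1}$, and the first claim follows.

For $S_n$, use this to choose axes over the transpositions $(i,i+1)$ one at a time, so that the Coxeter relations hold. If $\Omega$ is large, then $A/N$ has a base by Proposition~\ref{prop:large}. Apply Lemma~\ref{lem:split} to its preimage in $X$, taking for $\mathfrak h$ the derivations that lower the filtration $A\supseteq N_1\supseteq N_2\supseteq0$.
\end{proof}

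If $\Omega$ is large, it is one of the six classes, by Proposition~\ref{prop:large} applied to $A/N$. It is not of type $U$. Otherwise $Q$ would map onto a quaternion algebra and so contain an invertible commutator, forcing $\cc=0$.

Fix a base $X_0$, and let $W$ be the finite group generated by its involutions. Choose a subgroup $S_4$ generated by three of them, and put $\alpha=a_{12}$, $\beta=a_{34}$ and $w=(13)(24)$. Let $b_1,\dots,b_r\in X$ generate $A$. By Lemma~\ref{lem:lift}, some $W$-conjugate of $b_k$ is congruent modulo $N$ to an axis $g_k$ with
\begin{equation}\label{eq:normal}
\pi(g_k)=\pi(\alpha),\qquad g_k\gamma=0\ \text{ for all }\gamma\in X_0\text{ with }\pi(\gamma)\perp\pi(\alpha).
\end{equation}

\subsection{Untwisting}
The products $g_k\cdot wg_l$ need not vanish. We now transfer them to a Jordan algebra.

\begin{proposition}\label{prop:untwist}
The algebra $A$ is a quotient of an amalgam of a Jordan algebra $J$ and an algebra $\bar A$ of Jordan type with $\bar A/\Rad=A/\Rad$. Here $\bar A$ is labelled by $\Omega$. It is generated by a copy of the base $X_0$ and axes $g_1,\dots,g_r$ that satisfy \eqref{eq:normal} and
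\begin{equation}\label{eq:untwisted}
g_k\cdot wg_l=0\qquad(k<l).
\end{equation}
The axes of $\bar A$ used in the amalgam are $W$-conjugates of the $g_k$.
\end{proposition}
\begin{proof}
The reflections in the vectors $u_a$, $a\in X_0$, induce the involutions $\tau_a$. Choose a product of these reflections inducing $w$, and call it $w$ as well. Put $u_k=u_{g_k}$. For $k<l$, Lemma~\ref{lem:vectors} gives $c_{kl}\in\cc$ with
\[g_k\cdot wg_l=\tfrac12\theta\langle u_kc_{kl},wu_l\rangle,\qquad c_{kl}-h(u_k,wu_l)\in\cc'.\]
Let $P'$ be the orthogonal sum of $P$ and a free module on $m_1,\dots,m_r$, where
\[h(m_k,m_k)=0,\qquad h(m_k,m_l)=c_{kl}-h(u_k,wu_l)\quad(k<l).\]
Put $J=\Her(P')$. Let $\psi\colon J\to B$ be the linear map obtained by setting all $m_k=0$ and applying $\theta$. The new values of $h$ lie in $\cc'$. So $\psi$ induces a homomorphism $J\to B/N'=A/\Theta(A)$, and by \eqref{eq:cc},
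\begin{equation}\label{eq:psi}
\psi(xn)=\psi(x)\psi(n)\qquad\text{for }x\in J,\ n\in\Her(P',\cc).
\end{equation}

Let $C\subseteq A\oplus J$ be the fibre product over $A/\Theta(A)$. A pair of axes that lies in $C$ is an axis of $C$, because $\Theta(A)\subseteq\Rad$. By \eqref{eq:psi} and $NN'=0$, the graph
\[\Gamma=\{(\psi(n),n):n\in\Her(P',\cc)\}\]
is an ideal of $C$. It projects onto $N\subseteq A$ and injectively into $J$. So $C$ embeds in $(C/\Gamma)\oplus J$.

Consider the following axes of $C$:
\[\hat a=(a,u_au_a^*)\quad(a\in X_0),\qquad \hat g_k=\bigl(g_k,(u_k+m_k)(u_k+m_k)^*\bigr).\]
By Lemma~\ref{lem:vectors}, the $\hat a$ form a closed copy of $X_0$, and the $\hat g_k$ satisfy \eqref{eq:normal}. By construction $h(u_k+m_k,wu_l+m_l)=c_{kl}$. So the second coordinate of $\hat g_k\cdot w\hat g_l$ is $n=\frac12\langle(u_k+m_k)c_{kl},wu_l+m_l\rangle$, and the first is $\psi(n)$. This product therefore lies in $\Gamma$. Let $\bar A$ be the subalgebra of $C/\Gamma$ generated by the images of these axes. It satisfies \eqref{eq:untwisted}, and it inherits the form and the labelling from $A$.

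A $W$-conjugate of $b_k$ equals $g_k+t+t^2$ with $t\in\sigma_{g_k}N$. Lift $t$ to $\hat t\in\sigma_{\hat g_k}\Gamma$. By Lemma~\ref{lem:der}(ii) in each coordinate, $\hat g_k+\hat t+\hat t^2$ is an axis. So $b_k$ lifts to an axis of $C$ whose image in $C/\Gamma$ is a $W$-conjugate of $g_k\in\bar A$. These lifts generate an amalgam of $\bar A$ and $J$ that maps onto $A$.
\end{proof}

\subsection{The untwisted algebra}
We show that, apart from type $K_5$, the relations \eqref{eq:normal} and \eqref{eq:untwisted} kill the whole flat ideal of $\bar A$.

\begin{lemma}\label{lem:recwreath}
If $\Omega$ belongs to $S_n$, with $n\geq5$, then $\bar A$ is a quotient of a wreath algebra.
\end{lemma}
\begin{proof}
Let $\bar X$ be the closure of the generators. For $k\in\bar X$ over $(12)$ that is fixed by the permutations of $\{3,\dots,n\}$, define $k_{ij}$ as in Proposition~\ref{prop:wreath}. Call a set $S$ of such axes \emph{commuting} if $k_{12}h_{34}=0$ for all $k,h\in S$. For distinct $m,m'\geq3$, the involution of $k_{1m}$ interchanges $k_{1m'}$ and $1_{mm'}$. So
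\begin{equation}\label{eq:swap}
k_{1m'}z=0\iff1_{mm'}(k_{1m}\act z)=0.
\end{equation}
With $z=k_{2m}$ we have $k_{1m}\act z=1_{12}$, so every singleton is commuting. By \eqref{eq:untwisted}, $\{1,g_1,\dots,g_r\}$ is commuting. Extend it to a maximal commuting set $S$.

Let $k,h\in S$. Clearly $k_{21}\in S$. With $z=h_{m2}$, \eqref{eq:swap} shows that $x=k_{1m}\act h_{m2}$ is fixed by every $(mm')$. So $x$ is fixed by the permutations of $\{3,\dots,n\}$, and it is independent of $m$. Taking $m=5$ shows that $x$ annihilates $l_{34}$ for all $l\in S$. Hence $x\in S$.

Thus $\{k_{ij}:k\in S\}$ is closed under $\act$ for pairs in different fibres. Writing $h_{12}=h_{13}\act1_{32}$ shows that it is closed within fibres too. So it equals $\bar X$, which is therefore sharp. Now apply Proposition~\ref{prop:wreath}.
\end{proof}

Now let $\Omega$ be large, so that $g_k-\alpha\in\Rad$. In any of the algebras $A$, $A/N$ and $\bar A$, let $x_k=\partial_{\alpha,\sigma_\alpha g_k}$. Then $g_k=\exp(x_k)\alpha$. Let $Y$ be the span of the $W$-conjugates of the $x_k$. For $\gamma\in X_0$, let $Y_\gamma$ be the span of their conjugates under the elements taking $\alpha$ to $\gamma$.

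If $\gamma\perp\alpha$, then $\tau_\gamma$ fixes $Y_\alpha$ pointwise, by \eqref{eq:normal}. If $\gamma\sim\alpha$, the sign rule gives $\sigma_\gamma Y_\alpha\subseteq Y_\gamma$. So $Y_\gamma=\sigma_\gamma Y$, and $Y$ is a reflection module.

\begin{lemma}\label{lem:recroot}
In $A/N$ we have $[Y,Y]=0$. If $\Omega$ is of type $E_6$, $E_7$, $E_8$ or $K_6$, the same holds in $\bar A$, and $\bar A$ is a quotient of a root algebra.
\end{lemma}
\begin{proof}
We first show that $[Y_\alpha,Y_\beta]=0$. In $A/N$ this follows from sharpness. In $\bar A$, put $c(x,y)=[x,wy]$ for $x,y\in Y_\alpha$. The $S_4$-conjugates $x_{ij}$ of $x=x_{12}$ satisfy $x_{ij}+x_{jk}=x_{ik}$. Hence $[x_{12},x_{23}]$ is negated by $(12)$ and $(23)$, and it vanishes by the sign rule. So $c(x,x)=[x_{12},x_{32}+x_{24}]=0$. By \eqref{eq:normal} and \eqref{eq:untwisted}, $\tau_{g_k}\tau_\alpha$ commutes with $\tau_{wg_l}\tau_\beta$ for $k<l$. So $c(x_k,x_l)=0$ for all $k,l$.

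In type $E_n$, the stabilizer of $\alpha$ acts on $Y_\alpha$ by $\pm1$. So the $x_k$ span $Y_\alpha$, and $c=0$. In type $K_6$, the set $\beta^\perp$ has type $K_5$. The group it generates contains a subgroup $G(3,3,3)$ through $\alpha$, whose centre gives an element $z$ multiplying the root of $\alpha$ by a primitive cube root of unity. By Lemma~\ref{lem:six}(ii), the $z^ix_k$ span $Y_\alpha$. Since $z$ fixes $Y_\beta$ pointwise, $c(x,y)=0$ implies $c(zx,y)=0$. As $c$ is alternating, again $c=0$.

Now take a subsystem $D_4$ containing $\alpha$. Elements $x,y\in Y_\alpha$ extend to equivariant linear maps $\lambda\mapsto x_\lambda,y_\lambda$ on its root lattice. The bracket $[x_\lambda,y_\mu]$ vanishes on orthogonal roots, so it is diagonal in a basis of four orthogonal roots. Evaluating it on the roots $\frac12(1,1,1,1)$ and $\frac12(1,1,-1,-1)$, and permuting coordinates, shows that the diagonal entries agree. So $[x_\lambda,y_\mu]=\frac12(\lambda,\mu)[x,y]$.

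Every pair in $X_0$ lies in a subsystem $D_4$. Hence $[Y,Y]=[Y_\gamma,Y_\gamma]$ for every $\gamma\in X_0$. Taking $\gamma\perp\alpha$ shows that $[Y,Y]$ commutes with $\tau_\alpha$ and $Y_\alpha$. By conjugacy it annihilates $X_0$ and all $g_k$, so it is zero. Finally, $[d,y]\mapsto\exp(y)d$ makes $\bar A$ a quotient of $\mathcal A(X_0,Y)$.
\end{proof}

In both lemmas the $W$-conjugates of the $g_k$ lift to axes of the wreath or root algebra. So Proposition~\ref{prop:untwist} gives case (iv) of Theorem~\ref{thm:main}, unless $\Omega$ has type $K_5$.

\subsection{The Burkhardt case}

\begin{proposition}\label{prop:burk}
If $\Omega$ has type $K_5$, then $A$ is a quotient of a Burkhardt algebra.
\end{proposition}
\begin{proof}
Let $Q_+$ be the ideal of $Q$ determined by the kernel of $B\to A/\Rad=M_5(\F)^+$. Then $Q/Q_+=\F\times\F$, so $q-\bar q$ is invertible for some $q$. For $s\in Q_+$ we have $[q,s]=(q-\bar q)s$. By Lemma~\ref{lem:coord}(iii), $Q_+\cc=\cc Q_+=0$. In particular $N^2=0$.

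The reflections in the $u_a$, $a\in X_0$, make $P$ a reflection module. So $P=P_0\perp P_1$, where $P_0$ is a sum of copies of $V$ and $V^*$, and $P_1$ is trivial. Write $\sigma_\alpha\tilde g_k=\theta\langle u_\alpha,m\rangle$ with $m\perp u_\alpha$. By \eqref{eq:normal}, $m$ is also orthogonal to $u_\gamma$ for $\gamma\perp\alpha$. These roots form a subsystem $A_1D_4$ of full rank, so $m\in P_1$. Thus $Y$ acts on $\theta\Her(P)$ by commutators with sums of elements
\begin{equation}\label{eq:translation}
mu^*-um^*,\qquad u\in P_0,\quad m\in P_1,\quad h(m,P)\subseteq Q_+.
\end{equation}

Let $\mathfrak n$ be the abelian Lie algebra of derivations of $A$ that map $A$ into $N$ and annihilate $N$. It is normalized by $Y$, and it contains the span $\mathfrak i$ of $D_{A,N}$. A product of two elements \eqref{eq:translation} annihilates $P\cc$. Together with Lemma~\ref{lem:recroot} for $A/N$, this gives $[Y,Y]\subseteq\mathfrak n$.

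By Lemma~\ref{lem:der}(i), $W$ acts trivially on $\mathfrak n/\mathfrak i$. The elements of $\mathfrak i$ act as commutators with sums of elements $xcy^*+ycx^*$, where $c\in\cc$. So the constituents of $\mathfrak i$ occur in $S^2P$. The sign rule excludes $(V\otimes V^*)/\F$. Hence $\mathfrak n=\g_2\oplus\g_3$, where $\g_2$ is a sum of copies of $S^2V$ and $\F$, and $\g_3$ is a sum of copies of $V$ and $V^*$. The action of $-1\in W(K_5)$ gives $[Y,Y]\subseteq\g_2$ and $[Y,\g_2]\subseteq\g_3$.

The elements of $\g_3$ come from the $xcy^*+ycx^*$ with $x\in P_0$ and $y\in P_1$. Their commutators with \eqref{eq:translation} lie in $P_1\cc P_1^*$. For $m\in P_1$, the element $\theta\langle u_\alpha,m\rangle$ generates a sum of copies of $V$ and $V^*$, so it vanishes in $A/\Rad\cong V\otimes V^*$. Therefore $h(P_1,P)\subseteq Q_+$, and $P_1\cc P_1^*$ annihilates $P$. So $[Y,\g_3]=0$.

Thus $\g=Y\oplus\g_2\oplus\g_3$ is a graded Lie algebra of the required shape. It acts nilpotently on $A$, because $Y$ acts on $A/N$ and on $N$ by commuting nilpotent maps. The set $\exp(\g)X_0$ contains every axis congruent modulo $N$ to a $W$-conjugate of some $g_k$. In particular it contains $b_1,\dots,b_r$. After replacing $\g$ by a finite-dimensional invariant graded subalgebra with the same property, $A$ is a quotient of $\mathcal A(X_0,\g)$.
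\end{proof}

This completes the proof of Theorem~\ref{thm:main}, the converse having been shown in Section~\ref{sec:examples}.

\begin{remark}
Here is why type $K_5$ behaves differently. Let $\g_1=\{x_\lambda\}\oplus\{y_\mu\}$ be two copies of $V$, and let $\g_2=S^2V$ and $\g_3=0$. Put $[x_\lambda,y_\mu]=\lambda\mu$ and $[x_\lambda,x_\mu]=[y_\lambda,y_\mu]=0$. Identify $\g_2$ with $S^2V^*$. For a reflection $d$ with root $\nu\in V^*$, define $\kappa_d\colon\sigma_d\g_2\to\Lambda^2V^*$ by $\nu\nu'\mapsto\nu\wedge\nu'$. Put $f[d,p]=\kappa_d(p_2)$.

This function annihilates $r(a,b)$ for all $a=[d,p]$ and $b=[e,q]$. If $d=e$, then $a\act b=[d,2p-q]$, and $f$ is linear on the fibre. If $d\sim e$, then $r(a,b)=0$, since $\g$ contains no sign representation. If $d\perp e$, then $a\act b=[e,q+s]$ and $b\act a=[d,p-s]$, where $s=2(\sigma_ep_2-\sigma_dq_2+[p_1,q_1])$, and $\kappa_d(s)+\kappa_e(s)=0$.

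So in this Burkhardt algebra, for roots $\lambda,\mu$ of $d\perp e$, the flat vector $[x_\lambda,y_\mu]d=2(x_\lambda d)(y_\mu e)$ has a nonzero component of type $\Lambda^2V^*$. In a root algebra the corresponding vector is zero. In a Jordan algebra its two factors lie in copies of $V$, and $\Lambda^2V^*$ does not occur in $V\otimes V$. Thus neither factor of an amalgam accounts for this component.
\end{remark}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}

Let $X$ be the closure of a finite generating set of axes, with connected components $X_1,\dots,X_s$. Each Miyamoto involution preserves each $X_i$, so the span of $X_i$ is an ideal. Let $N$ now be the span of the products of axes from different components. As for the flat ideal, $N$ is an ideal contained in $\Rad$. It is marginal by Lemma~\ref{lem:flat}(ii).

Let $A_i$ be generated by the generators that lie in $X_i$. Then $A_i$ is connected and $X_i\subseteq A_i+N$. By Lemma~\ref{lem:marginal},
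\begin{equation}\label{eq:sum}
\Theta(A)=\Theta(A_1)+\dots+\Theta(A_s).
\end{equation}
Replace $A$ by its amalgam with $A_1\oplus\dots\oplus A_s$ along the generators. This algebra maps onto the original one and has the same $A_i$. Now $N\cap\sum A_i=0$ and $A/N\cong\bigoplus A_i$.

If $X_i$ annihilates the other components, then $A_i$ is an ideal. Otherwise we claim that $\Theta(A_i)\subseteq\Rad$. There is a nonzero vector flat at some $(\alpha,\beta)$, with $\alpha\in X_i$ and $\beta\perp A_i$. By Lemmas~\ref{lem:marginal} and~\ref{lem:flat}(iii), $\Theta(A_i)\perp\alpha$. If $\Theta(A_i)\ne0$, then $X_i$ is a single orbit modulo $N$, by Proposition~\ref{prop:label}. The claim follows.

Let $I$ be the sum of $\Theta(A)$ and the $A_i$ of the first kind. It is an ideal by \eqref{eq:mult}, it lies in $\sum A_i$ by \eqref{eq:sum}, and $A/I$ is Jordan. Since $I\cap N=0$, the algebra $A$ embeds in $(A/I)\oplus A_1\oplus\dots\oplus A_s$. Apply Theorem~\ref{thm:main} to each $A_i$. \qed

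\section{Proof of Theorem~\ref{thm:four}}\label{sec:four}

Let $A$ be generated by four axes and not be Jordan. Since $3$-generated algebras are Jordan \cite{GSt}, \eqref{eq:sum} shows that $A$ is connected. A $3$-transposition group generated by four transpositions is solvable or $S_5$ \cite{HSo}. So the labelling of Proposition~\ref{prop:label} is by $S_3$ or $S_5$.

In the case of $S_5$, we may conjugate the generators by one another until they lie over the transpositions $(i,i+1)$. By Lemma~\ref{lem:lift}, they are congruent modulo $N$ to axes of a frame. Then $A=\Sym_4(\F)+N$ with $N$ marginal, so $A$ is Jordan, a contradiction.

So the labelling is by $S_3$, and it is sharp. In Proposition~\ref{prop:wreath}, use two generators from different fibres to form the base. The other two generators have coordinates $k$ and $h$. By Moufang's theorem these generate a group $K$, and $A$ is a quotient of $W_3(K,\varphi)$. \qed

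\end{document}
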